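\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\cyc}{Cyc}
\DeclareMathOperator{\GR}{GR}
\DeclareMathOperator{\im}{im}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\A{{\cal A}}
\def\O{{\cal O}}
\def\P{{\cal P}}
\def\S{{\cal S}}
\def\one{{\bf 1}}
\def\wh{\widehat}
\def\ov{\overline}
\def\proof{\noindent{\bf Proof}.\ }
\def\bull{\ \vrule height .9ex width .8ex depth -.1ex\medskip}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}{0mm}{-3mm}{-2mm}{\bf\normalsize}}
\makeatother

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Pure Schur rings and multiplicative characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Evdokimov and Ponomarenko showed that a pure Schur ring over a product of Galois
rings of odd pairwise coprime characteristics splits into a pure cyclotomic factor
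and factors of rank~$2$. A short self-contained proof of this theorem is given,
under the weaker assumption that the characteristic is not divisible by~$8$.
It is based on the fact that every Schur ring over such a product, pure or not,
is spanned over~$\C$ by dilations of primitive multiplicative characters.
\end{abstract}

\section{Introduction}

By a theorem of K.~H.~Leung and S.~H.~Man \cite{LM96,LM98}, the Schur rings
(S-rings) over a finite cyclic group are built from cyclotomic rings and rings of
rank~$2$ by tensor and generalized wreath products. S.~Evdokimov and
I.~Ponomarenko proposed to view this as a statement about the ring $\Z_n$, and to
replace $\Z_n$ with other finite commutative rings~$R$. One then studies the
S-rings over the additive group of $R$ whose basic sets are permuted by the units.
They treated the primitive case in~\cite{EP05}, Galois rings of odd characteristic
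in~\cite{EP10}, and {\it CG-rings}, that is, products of Galois rings of pairwise
coprime characteristics, in~\cite{EP14}. The main result of the last paper
(Theorem~1.3 there) is the odd characteristic case of the following statement. The
definitions are recalled in Section~\ref{sdef}.

\begin{theorem}\label{main}
Let $\A$ be a pure S-ring over a CG-ring $R$ whose characteristic is not divisible
by~$8$. Then $R=R_{Q_0}\times R_{Q_1}\times\dots\times R_{Q_r}$ for some $r\ge 0$
and disjoint sets of primes $Q_i$, of which $Q_0$ may be empty, and
$$
\A=\cyc(K,R_{Q_0})\otimes\A_1\otimes\dots\otimes\A_r.
$$
Here $K$ is a pure group of units, and for $i\ge 1$ the ring $R_{Q_i}$ is not a
field and $\A_i$ is the S-ring of rank~$2$ over it.
\end{theorem}

The proof in~\cite{EP14}, the only one known to us, takes up most of that paper.
It needs the generalized Burnside--Schur theorem of~\cite{EP05}, a study of the
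basic sets lying outside a maximal $\A$-ideal, and a theorem on separating the
subsets of a pure orbit by additive characters. Our aim is to prove
Theorem~\ref{main} without any of these tools. We assume only the elementary
structure of Galois rings and the Fourier transform on a finite abelian group.
\medskip

The idea is to work with multiplicative characters instead of basic sets. Let
$\theta$ be a character of $R^\times$ with conductor $f(\theta)$, and let
$mf(\theta)$ divide the characteristic of~$R$. Regard $\theta$ as a primitive
character modulo $f(\theta)$, extend it by zero as one does with Dirichlet
characters, and move it to the ideal $mR$ by the mapping $x\mapsto mx$. Up to a
constant factor this gives the function $[\theta,m]$ defined in
Section~\ref{schar}. These functions form a basis of the space of all complex
functions on~$R$, and this one basis suits all S-rings at once.

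\begin{theorem}\label{basis}
Let $\A$ be any S-ring over a CG-ring, and $V$ the space of complex functions that
are constant on its basic sets. Then $V$ is spanned by the functions $[\theta,m]$
that it contains.
\end{theorem}

Theorem~\ref{basis} is proved in Section~\ref{sbasis} by reducing a Fourier
transform modulo~$p$. It turns an S-ring into a set of pairs $(\theta,m)$ that obeys
four simple rules (Lemma~\ref{rules}). In Section~\ref{spure} we see that for a pure
S-ring these rules leave no freedom, which gives Theorem~\ref{main}.
\medskip

The other two results stated in the introduction of~\cite{EP14} (Theorems~1.2
and~1.1 there) now take a few lines each. We prove them in Section~\ref{sother},
which is not needed for Theorem~\ref{main}. The same section shows that
Theorem~\ref{main} fails in characteristic~$8$. Failure in even characteristic was
announced in~\cite{EP14}.

\begin{theorem}\label{rational}
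If a rational S-ring over a non-zero CG-ring is not a non-trivial generalized
wreath product, then it has a tensor factor of rank~$2$.
\end{theorem}

\begin{theorem}\label{nonpure}
Suppose that $p$ and $q$ are primes with $q\mid p^d-1$ and $p\mid q^e-1$, where
$d,e\ge 1$. Then some dense S-ring over $\GR(p^2,d)\times\GR(q^2,e)$ is neither pure
nor a non-trivial generalized wreath product.
\end{theorem}

Several ingredients of our argument are old. For $R=\Z_n$ the functions
$[\theta,m]$ and their Fourier transforms are classical; P.~Morton~\cite{Mo} used
them to construct eigenvectors of the Fourier matrix. For rational S-rings over a
cyclic group, Theorem~\ref{basis} is a theorem of M.~Muzychuk~\cite{Mu}. Reducing
modulo $p$ and then passing to level sets is the mechanism of the Schur--Wielandt
multiplier theorems \cite[Ch.~IV]{W}, and the use of cyclotomic integers in these
questions goes back to Burnside (see~\cite{Wi}). From~\cite{EP14} we take the idea
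of considering an S-ring together with its dual, and the way in which the principal
units are used in odd characteristic. Our example for Theorem~\ref{nonpure} is a
simplified version of the one given there.
\medskip

{\bf Notation.}
Rings of coefficients apart, all rings are finite and commutative, with identity.
The group of units of $R$ is $R^\times$.

For a positive integer $m$ and a prime $p$, we write $m_p$ for the largest power of
$p$ dividing~$m$. The M\"obius function is~$\mu$.

The space of complex functions on $R$ is $\C^R$, and $\one_X$ is the indicator
function of a set~$X$. Juxtaposition means the pointwise product, and $*$ the
convolution over the additive group. We put
$(\varphi\otimes\psi)(x,y)=\varphi(x)\psi(y)$, and write $\varphi\sim\psi$ if
$\varphi$ is a non-zero scalar multiple of~$\psi$.

\section{S-rings over a CG-ring}\label{sdef}

\subsection{Galois rings and their products.}
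The Galois ring $R=\GR(p^n,d)$ is a local ring of characteristic $p^n$ with maximal
ideal $pR$ and residue field of order $w=p^d$. The following facts are standard
\cite[Ch.~XVI]{MD}. The ideals of $R$ are the sets $p^iR$ with $0\le i\le n$. The
ideal $p^iR$ has order $w^{n-i}$ and annihilator $p^{n-i}R$. Put
$$
U_0=R^\times,\qquad U_i=1+p^iR\quad(i\ge 1).
$$
Then $R^\times$ is the direct product of a cyclic group of order $w-1$ and the
$p$-group~$U_1$. The orbits of $R^\times$ on $R$ are the sets $p^iR^\times$ with
$0\le i\le n$, and the stabilizer of $p^i$ is $U_{n-i}$. If $p$ is odd, then
\begin{equation}\label{power}
\{u^p:\ u\in U_i\}=U_{i+1},\qquad i\ge 1.
\end{equation}
This follows by descending induction on $i$ from the congruence
$(1+p^ix)^p\equiv 1+p^{i+1}x \pmod{p^{i+2}}$.
\medskip

A {\it CG-ring} is a product $R=\prod_{p\in\P}R_p$, where $\P$ is a finite set of
primes and $R_p$ is a Galois ring whose characteristic is a power of~$p$. From now
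on $R$ is a CG-ring and $c$ is its characteristic. The ideals of $R$ are the sets
$mR$ with $m\mid c$. For $Q\subset\P$ we put $R_Q=\prod_{p\in Q}R_p$. The subgroup
$U_i$ of the direct factor $R_p^\times$ of $R^\times$ is denoted by~$U_{p,i}$.

\subsection{S-rings.}
Let $\S$ be a partition of $R$ such that $\{0\}\in\S$, and $uX\in\S$ for all
$X\in\S$ and $u\in R^\times$. The $\Z$-span $\A$ of the functions $\one_X$, $X\in\S$,
is an {\it S-ring over~$R$} if it is closed under convolution. The classes of $\S$
are its {\it basic sets}, and their number is its {\it rank}. An {\it $\A$-ideal} is
an ideal that is a union of basic sets. The complex span of $\A$ is denoted by
$V(\A)$; it determines~$\A$.

The orbits of a group $K\le R^\times$ are the basic sets of the {\it cyclotomic}
ring $\cyc(K,R)$. The basic sets of a {\it tensor product} are the Cartesian
products of basic sets of the factors, so that
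$V(\A_1\otimes\A_2)=V(\A_1)\otimes V(\A_2)$. A non-empty set $X\subset R$ is
{\it pure} if $X+I\ne X$ for every non-zero ideal~$I$. An S-ring is {\it pure} if
its basic set containing~$1$ is pure.
\medskip

Call a subspace $W\subset\C^R$ a {\it partition algebra} if it contains the
constants and is closed under pointwise multiplication. Equivalently, $W$ consists
of all functions that are constant on the classes of some partition of~$R$. For such
a space we have the Schur--Wielandt principle:
\begin{equation}\label{SW}
\varphi\in W\ \Rightarrow\ \sigma\circ\varphi\in W
\quad\text{for every complex function $\sigma$ on $\im(\varphi)$.}
\end{equation}

\subsection{Duality.}
For each $p\in\P$ choose an additive character $\chi_p$ of $R_p$ that is non-trivial
on the minimal ideal, and put $\chi=\bigotimes_p\chi_p$. The kernel of $\chi$
contains no non-zero ideal, so every additive character of $R$ has the form
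$x\mapsto\chi(xy)$ for a unique $y\in R$. The Fourier transform and its inverse are
$$
\wh\varphi(y)=\sum_{x\in R}\varphi(x)\chi(xy),\qquad
|R|\,\varphi(x)=\sum_{y\in R}\wh\varphi(y)\chi(-xy).
$$
The transform respects tensor products and takes convolution to the pointwise
product. If $\varphi$ is constant on the cosets of $mR$, then $\wh\varphi$ vanishes
outside $(c/m)R$. In particular, the transform of $\one_{mR}$ is
$|mR|\,\one_{(c/m)R}$.

Denote by $\wh V$ the image of a subspace $V\subset\C^R$. It is a partition algebra
exactly when $V$ contains $\one_{\{0\}}$ and is closed under convolution. So the
definition of an S-ring can be restated as follows.

\begin{lemma}\label{criterion}
A subspace $V\subset\C^R$ equals $V(\A)$ for an S-ring $\A$ over $R$ if and only if
$V$ is $R^\times$-invariant and both $V$ and $\wh V$ are partition algebras.\bull
\end{lemma}

\section{Multiplicative characters}\label{schar}

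\subsection{The local case.}\label{slocal}
Let $R=\GR(p^n,d)$, and let $\theta$ be a character of~$R^\times$. Its
{\it conductor} is $f(\theta)=p^\nu$, where $\nu\ge 0$ is the least integer such that
$\theta$ is trivial on~$U_\nu$. Put $N=n-\nu$. For $0\le j\le N$ define a function
$[\theta,p^j]$ on $R$ as follows.
\begin{itemize}
\item If $\theta=1$, it is the indicator function of $p^jR$.
\item If $\theta\ne 1$, it takes the value $\theta(u)$ at $p^ju$ for $u\in R^\times$,
and vanishes outside $p^jR^\times$.
\end{itemize}
The character $\theta$ is trivial on the stabilizer of $p^j$ exactly when $j\le N$.
Hence these functions are well defined, and they form a basis of the space of all
$\varphi$ with $\varphi(ux)=\theta(u)\varphi(x)$ for $u\in R^\times$. Note that
$[\theta,p^j]$ is constant on the cosets of $p^{j+\nu}R$.

\begin{lemma}\label{gauss}
There is a number $\tau\ne 0$, independent of $j$, such that
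$$
\wh{[\theta,p^j]}=\tau\,w^{-j}\,[\ov\theta,p^{N-j}],\qquad 0\le j\le N.
$$
\end{lemma}
\proof For $\theta=1$ this holds with $\tau=w^n$. Let $\theta\ne 1$, and let
$\varphi$ be the transform of $[\theta,1]$. Then $\varphi\ne 0$, and
$\varphi(uy)=\ov\theta(u)\varphi(y)$ for $u\in R^\times$. Moreover, $\varphi$ vanishes
outside $p^NR$, because $[\theta,1]$ is constant on the cosets of $p^\nu R$. Thus
$\varphi=\tau[\ov\theta,p^N]$ with $\tau\ne 0$. Since $j\le N<n$, the stabilizer of
$p^j$ has order $w^j$. So the transform of $[\theta,p^j]$ takes at $y$ the value
$$
w^{-j}\sum_{u\in R^\times}\theta(u)\chi(p^juy)=w^{-j}\varphi(p^jy)
=\tau\,w^{-j}\,[\ov\theta,p^{N-j}](y).\bull
$$

\subsection{The general case.}
Let $R$ be any CG-ring, $\theta$ a character of $R^\times$, and $\theta_p$ its
restriction to~$R_p^\times$. Put
$$
f(\theta)=\prod_{p\in\P}f(\theta_p),\qquad
[\theta,m]=\bigotimes_{p\in\P}\,[\theta_p,m_p]\quad\text{for}\quad mf(\theta)\mid c.
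$$
These functions form a basis of $\C^R$, and we call them the {\it basis functions}.
Clearly $[1,m]=\one_{mR}$. The function $[\theta,m]$ vanishes outside $mR$ and is
constant on the cosets of $mf(\theta)R$. Besides,
\begin{align}
\wh{[\theta,m]}&\sim[\,\ov\theta,\ c/(mf(\theta))\,],\label{dual}\\
[\theta,m]\,[\eta,m]&=\sum_{k\mid s}\mu(k)\,[\theta\eta,mk],\label{prod}
\end{align}
where $s$ is the product of the primes $p$ with $\eta_p=\ov\theta_p\ne 1$. Finally,
if $k$ is coprime to $f(\theta)$ and $mkf(\theta)\mid c$, then
\begin{equation}\label{shift}
[\theta,m]\,[1,mk]=[\theta,mk],\qquad [\theta,mk]*[1,mf(\theta)]\sim[\theta,m].
\end{equation}
It suffices to check these formulas for a Galois ring. Then~(\ref{dual}) is
Lemma~\ref{gauss}. The product in~(\ref{prod}) is $[\theta\eta,m]$, unless
$\eta=\ov\theta\ne 1$, when it is $\one_{mR^\times}=[1,m]-[1,mp]$.
In~(\ref{shift}) either $\theta=1$ or $k=1$, and both cases are immediate.

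\subsection{The characters of an S-ring.}
Let $\A$ be an S-ring over $R$, and $V=V(\A)$. Whenever we write $[\theta,m]\in V$,
it is understood that $m$ is an integer and $mf(\theta)\mid c$. For divisors $m$ and
$l$ of $c$ put
$$
G_m=\{\theta:\ [\theta,m]\in V\},\qquad G^l=\{\theta:\ [\theta,l/f(\theta)]\in V\}.
$$
Let $D$ be the set of all $m\mid c$ with $[1,m]\in V$, i.e.\ such that $mR$ is an
$\A$-ideal. The next lemma is all that we need from Theorem~\ref{basis} to describe
the pure S-rings.

\begin{lemma}\label{rules}
For any S-ring over $R$ the following holds.
\begin{enumerate}
\item[{\rm(1)}] The set $D$ contains $1$ and $c$, and is closed under taking greatest
common divisors and least common multiples.
\item[{\rm(2)}] Each of the sets $G_m$ and $G^l$ is either empty or a group.
\item[{\rm(3)}] If $[\theta,m]\in V$ and $k$ is a square-free divisor of $f(\theta)$,
then $mk\in D$ and $mf(\theta)/k\in D$.
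\item[{\rm(4)}] If $k$ is coprime to $f(\theta)$ and $mk,\,mf(\theta)\in D$, then
$[\theta,m]\in V$ if and only if $[\theta,mk]\in V$.
\end{enumerate}
\end{lemma}
\proof For~(1), take pointwise products and convolutions of the indicator functions
of ideals. Statement~(4) follows from~(\ref{shift}).

Let $W$ be either $V$ or $\wh V$. It is a partition algebra, and by
Theorem~\ref{basis} and~(\ref{dual}) it is spanned by basis functions. So if
$[\theta,m]$ and $[\eta,m]$ lie in $W$, then so does every summand in~(\ref{prod}).
The summand with $k=1$ shows that $\{\theta:\ [\theta,m]\in W\}$ is closed under
multiplication, and hence is empty or a group. Taking $\eta=\ov\theta$, we get
$[1,mk]\in W$ for every square-free $k\mid f(\theta)$.

For $W=V$ this proves the claims about $G_m$ and $mk$. For $W=\wh V$ it proves the
claims about $G^l$ and $mf(\theta)/k$. Indeed, by~(\ref{dual}) we have
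$\theta\in G^l$ if and only if $[\ov\theta,c/l]\in\wh V$, and $l/k\in D$ if and only
if $[1,ck/l]\in\wh V$.\bull

The elements of $D\setminus\{1\}$ that are minimal under divisibility will be called
{\it atoms}. By statement~(1), an element of $D$ is either divisible by a given atom
or coprime to it. In particular, distinct atoms are coprime.

\section{Pure S-rings}\label{spure}

In this section $\A$ is a pure S-ring over $R$, and $8\nmid c$. We keep the above
notation and put $G=G_1$. Theorem~\ref{main} will be deduced at the end of the
section from two lemmas. The first finds the $\A$-ideals, and the second finds the
basis functions in~$V$. Both use the following remark. The group $U_{p',1}$ is a
group of order a power of $p'$, so
\begin{equation}\label{tame}
\text{a character of $p$-power order is trivial on $U_{p',1}$ for all primes $p'\ne p$.}
\end{equation}
Thus for such a character $\eta$ the number $f(\eta)/f(\eta)_p$ is square-free.

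\begin{lemma}\label{ideals}
There is a decomposition $c=ab_1\cdots b_r$ into pairwise coprime factors, with
$r\ge 0$ and all $b_i$ composite, that has the following properties.
\begin{enumerate}
\item[{\rm(1)}] If $p^\nu\mid a$ and $\nu\ge 2$, then $G$ contains a character $\eta$
of $p$-power order with $f(\eta)_p=p^\nu$.
\item[{\rm(2)}] A divisor $m$ of $c$ lies in $D$ if and only if
$\gcd(m,b_i)\in\{1,b_i\}$ for all~$i$.
\item[{\rm(3)}] If $[\theta,m]\in V$, then $m\in D$ and $f(\theta)\mid a$.
\end{enumerate}
\end{lemma}
\proof Let $X$ be the basic set containing~$1$. By Theorem~\ref{basis}, it consists
of the points at which every basis function in $V$ takes the same value as at~$1$.
If $[\theta,m]\in V$, then $m\in D$ by Lemma~\ref{rules}(3). So for $m>1$ this
function vanishes outside $bR$ for some atom~$b$. Therefore
$$
X=\{x:\ x\notin bR\ \text{for all atoms}\ b,\ \text{and}\
[\theta,1](x)=1\ \text{for all}\ \theta\in G\}.
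$$
Hence $X+lR=X$, where $l$ is the least common multiple of the atoms and of the
conductors of the characters in~$G$. As $X$ is pure, $l=c$.

By Lemma~\ref{rules}(3), every prime dividing one of these conductors lies in $D$,
and so is an atom. Let $b_1,\dots,b_r$ be the composite atoms, and let $a$ be the
least common multiple of the prime atoms and the conductors. Then
$c=ab_1\cdots b_r$, the factors are pairwise coprime, and all prime divisors of $a$
lie in~$D$.

To prove~(1), let $c_p=p^n$, so that $n\ge\nu\ge 2$. By the definition of~$a$, some
$\theta\in G$ is non-trivial on the $p$-group $U_{p,n-1}$. The same is then true of
the $p$-part $\theta'$ of $\theta$, which is a power of $\theta$ and so lies in~$G$.
If $\nu=n$, take $\eta=\theta'$. Otherwise $n\ge 3$, and $p$ is odd because
$8\nmid c$. Take for $\eta$ the $p^{n-\nu}$th power of~$\theta'$. By~(\ref{power}) it
is trivial on $U_{p,\nu}$ and non-trivial on $U_{p,\nu-1}$, as required.

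For this character the number $k=f(\eta)/p^\nu$ is square-free, and
Lemma~\ref{rules}(3) gives $p^\nu=f(\eta)/k\in D$. Thus $D$ contains all prime
powers dividing~$a$. Since the $b_i$ are atoms, (2) follows from
Lemma~\ref{rules}(1).

Finally, let $[\theta,m]\in V$, and suppose that a prime $p$ divides both
$f(\theta)$ and~$b_i$. Then $m,mp\in D$ by Lemma~\ref{rules}(3). The numbers
$\gcd(m,b_i)$ and $\gcd(mp,b_i)$ differ by the factor $p$, and both lie in
$\{1,b_i\}$. This is impossible for composite~$b_i$, and~(3) is proved.\bull

\begin{lemma}\label{level}
Let $m\in D$, $f(\theta)\mid a$ and $mf(\theta)\mid c$. Then $[\theta,m]\in V$ if and
only if $\theta\in G$.
\end{lemma}
\proof Let $k$ be the product of the numbers $c_p/m_p$ over the primes
$p\nmid f(\theta)$, and put $l=mkf(\theta)$. By Lemma~\ref{ideals}(2) we have
$mk,\,mf(\theta)\in D$. So Lemma~\ref{rules}(4) shows that $[\theta,m]\in V$ if and
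only if $\theta\in G^l$. It remains to compare $G^l$ with~$G$.

Write $l=l'b_1\cdots b_r$. Then $f(\theta)\mid l'\mid a$, and $l'$ is divisible by
every prime divisor of~$a$. Let $Q$ be the set of primes $p$ with $p^2\mid l'$. Call
a character $\rho$ {\it full} if $f(\rho)\mid l'$ and $f(\rho)_p=l_p$ for all
$p\in Q$. In this case $l/f(\rho)$ is coprime to $f(\rho)$, and both numbers lie
in~$D$. By Lemma~\ref{rules}(4),
\begin{equation}\label{full}
\rho\in G\ \Leftrightarrow\ \rho\in G^l\qquad\text{for every full character $\rho$.}
\end{equation}

For each $p\in Q$, Lemma~\ref{ideals}(1) gives a character $\eta^{(p)}\in G$ of
$p$-power order with $f(\eta^{(p)})_p=l_p$. By~(\ref{tame}) and
Lemma~\ref{ideals}(3) its conductor divides~$l'$. Again by~(\ref{tame}), the product
$\eta=\prod_{p\in Q}\eta^{(p)}$ is full. Hence $\eta\in G^l$ by~(\ref{full}). So $G^l$
is a group, and it contains every $\eta^{(p)}$, since these characters are powers
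of~$\eta$.

Now let $\rho$ be the product of $\theta$ and those $\eta^{(p)}$, $p\in Q$, for which
$f(\theta)_p<l_p$. For each $p\in Q$ exactly one factor of this product has conductor
divisible by~$l_p$. Therefore $\rho$ is full. As $\rho\theta^{-1}\in G\cap G^l$, we
obtain
$$
\theta\in G\ \Leftrightarrow\ \rho\in G\ \Leftrightarrow\ \rho\in G^l\
\Leftrightarrow\ \theta\in G^l.\bull
$$

\noindent{\bf Proof of Theorem~\ref{main}.}
Let $Q_0,Q_1,\dots,Q_r$ be the sets of prime divisors of $a,b_1,\dots,b_r$. By
Lemma~\ref{ideals}(3), we may regard $G$ as a group of characters of
$R_{Q_0}^\times$. Let $K\le R_{Q_0}^\times$ be the intersection of their kernels.
Then $G$ consists of all characters trivial on~$K$. By Theorem~\ref{basis} and
Lemmas~\ref{ideals} and~\ref{level}, the space $V$ is spanned by the functions
$$
[\theta,m]\otimes[1,m_1]\otimes\dots\otimes[1,m_r],\qquad
\theta\in G,\quad mf(\theta)\mid a,\quad m_i\in\{1,b_i\},
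$$
on $R_{Q_0}\times R_{Q_1}\times\dots\times R_{Q_r}$. The first factors span the space
of all $K$-invariant functions on~$R_{Q_0}$. The functions $[1,1]$ and $[1,b_i]$ on
$R_{Q_i}$ are the constant~$1$ and $\one_{\{0\}}$, so they span the S-ring $\A_i$ of
rank~$2$. This is the required decomposition. For $i\ge 1$ the ring $R_{Q_i}$ has
composite characteristic, and so is not a field. The group $K$ is pure, because the
basic set $K\times\prod_{i\ge 1}(R_{Q_i}\setminus\{0\})$ containing $1$ is pure.\bull

\section{Rational S-rings and two examples}\label{sother}

An S-ring $\A$ is {\it rational} if its basic sets are $R^\times$-invariant, and
{\it dense} if every ideal is an $\A$-ideal. It is a {\it non-trivial generalized
wreath product} if there are $\A$-ideals $0\ne J\subset I\ne R$ such that all basic
sets outside $I$ are unions of cosets of~$J$.
\medskip

\noindent{\bf Proof of Theorem~\ref{rational}.}
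By Theorem~\ref{basis}, the space $V$ is spanned by the functions $\one_{mR}$ with
$m\in D$. Take an atom $b$, and let $l$ be the least common multiple of the elements
of $D$ coprime to~$b$. Each $m\in D$ is a multiple of $b$ or a divisor of~$l$. So
outside $I=bR$ all functions in $V$ are constant on the cosets of $J=blR$. If
$bl\ne c$, then $\A$ is a non-trivial generalized wreath product. If $bl=c$, then $D$
consists of the numbers $k$ and $bk$ with $k\in D$, $k\mid l$. In this case the
S-ring of rank~$2$ over $R/bR$ is a tensor factor of~$\A$.\bull

\noindent{\bf Proof of Theorem~\ref{nonpure}.}
By the divisibility conditions, $R^\times$ has a character $\alpha$ of order $p$ and
conductor $p^2q$, and a character $\beta$ of order $q$ and conductor~$pq^2$. Let $V$
be spanned by
$$
[1,m]\quad(m\mid p^2q^2),\qquad [\beta^i,1]\quad(0<i<q),\qquad
[\alpha^j,q]\quad(0<j<p).
$$
This is a partition algebra. Its classes are the orbits of $\ker\beta$ on $R^\times$,
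the orbits of $\ker\alpha$ on $qR^\times$, and the remaining orbits of~$R^\times$.
By~(\ref{dual}), the space $\wh V$ has the same description with $(p,\alpha)$ and
$(q,\beta)$ interchanged. So Lemma~\ref{criterion} gives a dense S-ring $\A$ with
$V(\A)=V$.

The minimal ideals of $R$ are $pR_p$ and $qR_q$. The basic set $\ker\beta$ is a union
of cosets of the first but not of the second. Thus $\A$ is not pure, and if ideals
$I$ and $J$ make it a non-trivial generalized wreath product, then $J\supset pR_p$.
Neither of the basic sets $q\ker\alpha$ and $p^2R^\times$ is a union of cosets
of~$pR_p$. So $I$ contains $q$ and $p^2$, whence $I=R$, a contradiction.\bull

We now show that Theorem~\ref{main} fails for $R=\GR(8,d)$ with $d\ge 2$. We have
$(1+2x)^2=1+4(x+x^2)$, and the mapping $x\mapsto x+x^2$ of the residue field is not
surjective. Hence $U_2$ contains a non-square, and $R^\times$ has a character $\eta$
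of order~$2$ and conductor~$8$. Let $V$ be spanned by $[\eta,1]$, all $[1,m]$, and all
$[\theta,2]$ with $f(\theta)=2$. It is a partition algebra whose classes are the two
cosets of $\ker\eta$, the $2^d-1$ cosets of $4R$ in $2R^\times$, and the sets
$4R^\times$ and $\{0\}$. By~(\ref{dual}) we have $\wh V=V$, so $V$ comes from a pure
S-ring of rank greater than~$2$ over the local ring~$R$. This S-ring is not
cyclotomic, since $\ker\eta$ permutes transitively the basic sets in~$2R^\times$.

\section{Proof of Theorem~\ref{basis}}\label{sbasis}

The argument uses only Section~\ref{sdef} and Subsection~\ref{slocal}, and it deals
with one prime at a time. Fix $p\in\P$ and write $R=R_p\times R'$. Let $\theta$ be a
character of $R_p^\times$, let $w$, $N$ and $\tau$ be as in Lemma~\ref{gauss}, and
abbreviate $[\theta,p^j]$ to~$\theta_j$. Denote by $E_\theta$ the space of all
$\varphi\in\C^R$ with $\varphi(ux,y)=\theta(u)\varphi(x,y)$ for $u\in R_p^\times$.
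A non-zero $\varphi\in E_\theta$ has a unique expansion
\begin{equation}\label{terms}
\varphi=\sum_{j=0}^t\theta_j\otimes g_j,\qquad g_j\in\C^{R'},\quad g_t\ne 0.
\end{equation}
We call the summands the {\it terms} of $\varphi$, and the last of them the
{\it leading term}. Putting $x=p^j$, we find that
\begin{equation}\label{coeff}
\varphi(p^j,y)=g_j(y)\ \ \text{if}\ \theta\ne 1,\qquad
\varphi(p^j,y)=g_0(y)+\dots+g_j(y)\ \ \text{if}\ \theta=1.
\end{equation}
A function in $E_\theta$ is called {\it elementary} if all its values lie in
$\im(\theta)\cup\{0\}$. By~(\ref{coeff}), such a function stays elementary when its
leading term is subtracted.

\begin{lemma}\label{lead}
If a non-zero elementary function belongs to $V$, then so does its leading term.
\end{lemma}
\proof Write the function $\varphi$ in the form~(\ref{terms}). By~(\ref{coeff}), the
non-zero values of each $g_j$ are roots of unity; for $\theta=1$ they are~$\pm1$. Let
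$S$ be the support of the leading term. If $\theta\ne 1$, this term equals
$\varphi\one_S$. If $\theta=1$, it equals $(2\varphi-1)\one_S$. Indeed, for
$(x,y)\in S$ we then have $\varphi(x,y)=\varphi(p^t,y)$, and $g_t(y)$ is $1$ or $-1$
according as this value is $1$ or~$0$. So it suffices to prove that $\one_S\in V$.

Let $\O$ be the ring of all algebraic integers. All congruences below are taken
modulo~$p\O$. The functions $\wh g_j$ take values in~$\O$, and $p$ divides~$w$. By
Lemma~\ref{gauss}, the space $\wh V$ contains the function
$$
\psi=\tau^{-1}w^t\,\wh\varphi=\sum_{j=0}^t w^{t-j}\,\ov\theta_{N-j}\otimes\wh g_j
\ \equiv\ \ov\theta_{N-t}\otimes\wh g_t.
$$
We remove the other terms by changing the values of~$\psi$. Define
$\sigma:\O\to\O$ by $\sigma(z)=0$ for $z\equiv 0$. For $z\not\equiv 0$, let
$\sigma(z)=z$ if $\theta\ne 1$, and let $\sigma(z)$ be a fixed representative of the
residue class of $z$ if $\theta=1$. We claim that
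\begin{equation}\label{round}
\sigma\circ\psi=\ov\theta_{N-t}\otimes g,\qquad\text{where}\quad
g=\sigma\circ\wh g_t\equiv\wh g_t.
\end{equation}
At a point $(x,y)$ with $\theta_{N-t}(x)=0$ both sides vanish. Let
$\theta_{N-t}(x)\ne 0$. If $\theta=1$, then $\psi(x,y)\equiv\wh g_t(y)$, and
$\sigma(z)$ depends only on the residue class of~$z$. If $\theta\ne 1$, then the
$\theta_j$ have disjoint supports, so $\psi(x,y)=\ov\theta_{N-t}(x)\,\wh g_t(y)$, and
$\sigma$ commutes with multiplication by roots of unity. In both
cases~(\ref{round}) follows.

By~(\ref{SW}), the function~(\ref{round}) lies in~$\wh V$. Apply the inverse
transform. By Lemma~\ref{gauss} we get $\theta_t\otimes h\in V$, where
$$
h(y)=\sum_{z\in R'}g(z)\chi(-yz)\equiv\sum_{z\in R'}\wh g_t(z)\chi(-yz)=|R'|\,g_t(y).
$$
The number $|R'|$ is coprime to $p$, and the values of $\theta_t\otimes g_t$ on $S$
are roots of unity. Hence $S$ is precisely the set of points at which
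$\theta_t\otimes h\not\equiv 0$. Using~(\ref{SW}) once more, we conclude that
$\one_S\in V$.\bull

We can now finish the proof. Being $R_p^\times$-invariant, $V$ is the direct sum of
the spaces $V\cap E_\theta$, and $V\cap E_\theta$ is spanned by the functions
$$
\sum_{u\in R_p^\times}\theta(u)\,\one_{uX},
$$
where $X$ runs over the basic sets. Any two of the sets $uX$ are equal or disjoint.
So this sum is zero if $\theta$ is non-trivial on the stabilizer of $X$
in~$R_p^\times$, and otherwise it is a multiple of an elementary function. Repeated
use of Lemma~\ref{lead} shows that all its terms lie in~$V$.

Thus $V$ is invariant under each projection associated with the decomposition
$$
\C^R=\bigoplus_{\theta,\,j}\ [\theta,p^j]\otimes\C^{R'}.
$$
This holds for every $p\in\P$. Composing such projections, one for each prime, we
obtain the coordinate projection onto any given basis function. Hence every basis
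function that occurs in an element of $V$ belongs to~$V$.\bull

\end{document}
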